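\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Spin}{\mathrm{Spin}}

\title[Lie and bounding cusps]{Lie and bounding cusps \\ of hyperbolic manifolds in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martelli and Reid proved that there are finite-volume spin hyperbolic $n$-manifolds with a Lie cusp for every $n\geq 2$, and with only bounding cusps for $n\leq 8$. We give a short proof of both statements, which also removes the restriction on $n$. The level four congruence subgroup of the spin group defines a spin manifold whose cusps are all Lie, and twisting by an explicit character makes them all bounding.

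By a theorem of B\"ar, the Dirac spectrum of this manifold is $\R$ for the first spin structure and discrete for the second.
\end{abstract}

\maketitle

\section*{Introduction}

A spin structure on a cusped hyperbolic $n$-manifold restricts to each cusp cross-section $T$. Suppose that $T$ is a flat torus. Lifting a translation-invariant frame field to the spin bundle along loops gives a monodromy homomorphism $\pi_1(T)\to\{\pm1\}$, and these homomorphisms classify the spin structures on $T$. The non-trivial ones form a single orbit of $\GL(n-1,\Z)$, so only two cases arise:
\begin{itemize}
\item the monodromy is trivial, and the spin structure is called \emph{Lie};
\item the monodromy is non-trivial, and the spin structure is called \emph{bounding}: it extends over a copy of $D^2\times (S^1)^{n-2}$ with boundary $T$.
\end{itemize}
The distinction governs the spectrum of the Dirac operator \cite[Theorem 1]{B}:

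\begin{thm}[B\"ar] \label{Bar:thm}
On a finite-volume spin hyperbolic manifold with torus cusp cross-sections, the Dirac spectrum is $\R$ if some cusp is Lie, and is discrete if every cusp is bounding.
\end{thm}

B\"ar gave examples of both kinds for $n=2,3$. Martelli and Reid \cite[Theorem 2]{MR} showed that the first kind exists for all $n\geq 2$, and the second for $2\leq n\leq 8$. For the first they combine Sullivan's theorem on virtual stable parallelisability with the virtual retractions of Bergeron, Haglund and Wise. For the second they Dehn fill manifolds assembled from right-angled polytopes, and apply a theorem of Hasui, Kishimoto and Kizu on real moment-angle manifolds. They ask whether the second kind exists for $n\geq 9$. The purpose of this note is to prove their theorem by a direct computation, in a stronger form that answers this question.

\begin{thm} \label{main:thm}
For every $n\geq 2$ there is a cusped orientable hyperbolic $n$-manifold $M$ of finite volume, with every cusp cross-section a flat $(n-1)$-torus, that carries:
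\begin{enumerate}
\item a spin structure that is Lie on every cusp cross-section;
\item a spin structure that is bounding on every cusp cross-section.
\end{enumerate}
\end{thm}

Theorem \ref{Bar:thm} then gives:

\begin{cor}
In each dimension $n\geq 2$, some cusped finite-volume hyperbolic manifold has Dirac spectrum $\R$ for one spin structure and discrete Dirac spectrum for another.
\end{cor}

The fundamental group of $M$ consists of the elements of the spin group that are congruent to $1$ modulo $4$. This gives (1), and (2) reduces to linear algebra modulo $2$. Apart from textbook facts on spin groups and cusps, the proof quotes only the Borel--Harish-Chandra theorem and Minkowski's lemma.

Several of the ingredients have appeared before. The description of spin structures as lifts to the spin group is in Ratcliffe--Ruberman--Tschantz \cite[Theorem 2.1]{RRT}, and Long and Reid \cite{LR} obtain spin covers from finite index subgroups that avoid $-1$. Congruence subgroups of the spin group were used for other purposes by Murillo \cite{Mu} and, at level four, by Kammeyer, Kionke, Raimbault and Sauer \cite{KKRS}. For $n=3$, Lemma \ref{sign:lemma} below is the trace criterion of Menal-Ferrer and Porti \cite[Section 3]{MP}. The main point that we add is the choice of the character in \S\ref{bounding}.

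\section{The Lie case} \label{Lie}

\subsection{Preliminaries}
Fix $n\geq 2$. Give $V=\R^{n+1}$, with standard basis $e_0,\ldots,e_n$, the form
\[
\langle x,y\rangle=-x_0y_0+x_1y_1+\cdots+x_ny_n,
\]
and let $\HH^n=\{x\in V: \langle x,x\rangle=-1,\ x_0>0\}$. The Clifford algebra $C$ is generated by $V$ subject to $xy+yx=2\langle x,y\rangle$. The monomials $e_{i_1}\cdots e_{i_k}$ with $i_1<\cdots<i_k$, including $1$, form a basis of $C$, and their integer combinations form a subring $C_\Z$.

The group $G=\Spin^+(n,1)$ is the connected Lie group of units of $C$ whose Lie algebra is spanned by the $e_ie_j$ with $i<j$. The formula $\rho(g)x=gxg^{-1}$ defines a double covering $\rho\colon G\to\SO^+(n,1)$ with kernel $\{\pm1\}$, through which $G$ acts on $V$ and $\HH^n$. The inverse of $g\in G$ is obtained by reversing the order of the factors in each monomial. See \cite[Chapter I]{LM} or \cite[Section 3]{RRT}.

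Let $v$ be a null vector with $v_0>0$, and let $H=\{x\in\HH^n:\langle x,v\rangle=-c\}$, with $c>0$, be a horosphere centred at $v$. The projection $V\to V/\R v$ identifies $H$ isometrically with an affine space over the Euclidean vector space $E=v^\perp/\R v$. An element of $\SO^+(n,1)$ that fixes $v$ is determined by its action on $H$, and the linear part of this action is the map induced on $E$. The translations are the classical Eichler transformations, which lift to $G$ as follows.

\begin{lemma} \label{translation:lemma}
The set $U_v=\{1+vw : w\in v^\perp\}$ is a subgroup of $G$ that fixes $v$, and $\rho$ maps it isomorphically onto the group of translations of $H$.
\end{lemma}

\begin{proof}
For $w,w'\in v^\perp$ we have $(vw)(vw')=-v^2ww'=0$ and
\begin{equation} \label{vw:eq}
vw=\sum_{i<j}(v_iw_j-v_jw_i)\,e_ie_j .
\end{equation}
So $1+vw=\exp(vw)\in G$, and $w\mapsto 1+vw$ induces an isomorphism $E\to U_v$. Moreover $\rho(1+vw)=\exp N$, where $Nx=vwx-xvw$. The Clifford relation gives
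\begin{equation} \label{N:eq}
Nx=2\langle w,x\rangle v-2\langle v,x\rangle w,\qquad
N^2x=-4\langle w,w\rangle\langle v,x\rangle v,\qquad N^3=0 .
\end{equation}
Hence $\exp N$ fixes $v$ and sends $x\in H$ to $x+2cw$ modulo $\R v$.
\end{proof}

\subsection{The level four manifold}
We use two classical results.
\begin{itemize}
\item (Borel--Harish-Chandra \cite{BHC}) The integer points of a semisimple algebraic subgroup of $\GL(m)$ defined over $\Q$ form a lattice in its real points.
\item (Minkowski \cite{Mi}) A matrix of finite order in $\GL(m,\Z)$ that is congruent to the identity modulo $4$ is the identity.
\end{itemize}
Define
\[
\Gamma=G\cap(1+4C_\Z),\qquad M=\Gamma\backslash\HH^n,
\]
and write $\Gamma_v$ for the stabiliser of a vector $v$ in $\Gamma$. A vector is \emph{primitive} if its coordinates are integers with no common factor.

\begin{prop} \label{M:prop}
The map $\rho$ is injective on $\Gamma$, and $M$ is a cusped orientable hyperbolic manifold of finite volume. Each cusp cross-section is a flat torus $\Gamma_v\backslash H$, where $H$ is centred at a primitive null vector $v$ and $\Gamma_v\subset U_v$.
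\end{prop}

\begin{proof}
The group $G$ is the identity component of the real points of the algebraic spin group of our form. This is a semisimple matrix group over $\Q$ via left multiplication on $C$, so $G\cap C_\Z$ is a lattice in $G$. The kernel $\Gamma$ of its reduction modulo $4$ has finite index, and is a lattice too. Since $-1\notin\Gamma$, the map $\rho$ is injective on $\Gamma$. For $\gamma\in\Gamma$ and $x\in\Z^{n+1}$ we have
\begin{equation} \label{mod4:eq}
\gamma x\gamma^{-1}-x\ \in\ V\cap 4C_\Z=4\Z^{n+1}.
\end{equation}
By Minkowski's lemma $\rho(\Gamma)$ is torsion-free, so $M$ is an orientable manifold of finite volume. It has a cusp, because $\Gamma$ contains the parabolic element $1+4(e_0+e_1)e_2$.

A cusp cross-section is a closed flat manifold $\Gamma_v\backslash H$, with $H$ centred at some null vector $v$. By Bieberbach's theorem, $\rho(\Gamma_v)$ contains a non-trivial translation $\exp N$. By \eqref{N:eq} the integer matrix $(\exp N-I)^2=N^2$ has image $\R v$, so we may rescale $v$ to be primitive.

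Now $\Lambda=(v^\perp\cap\Z^{n+1})/\Z v$ is a lattice in the Euclidean space $E$. Every $\gamma\in\Gamma_v$ acts on $\Lambda$ isometrically, hence with finite order, and acts trivially on $\Lambda/4\Lambda$ by \eqref{mod4:eq}. By Minkowski's lemma it acts trivially on $E$. Thus $\gamma$ translates $H$, and the cross-section is a torus. Lemma \ref{translation:lemma} gives $\gamma=\pm(1+vw)$ for some $w\in v^\perp$. By \eqref{vw:eq} this sign is the constant term of $\gamma$, which is $1$ modulo $4$. Therefore $\gamma\in U_v$.
\end{proof}

\subsection{The proof of Theorem \ref{main:thm}(1)}
Identify $g\in \SO^+(n,1)$ with the frame $(ge_1,\ldots,ge_n)$ at the point $ge_0$. The oriented orthonormal frame bundle of $M$ is then $\rho(\Gamma)\backslash\SO^+(n,1)$. For any character $\chi\colon\Gamma\to\{\pm1\}$, the subgroup
\[
\Gamma^\chi=\{\chi(\gamma)\gamma:\gamma\in\Gamma\}<G
\]
is mapped isomorphically onto $\rho(\Gamma)$. So the principal $\Spin(n)$-bundle $\Gamma^\chi\backslash G\to M$ doubly covers the frame bundle, and is a spin structure $\sigma_\chi$ on $M$.

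\begin{lemma} \label{sign:lemma}
On a cusp cross-section $T=\Gamma_v\backslash H$, the spin structure $\sigma_\chi$ is Lie if $\chi$ is trivial on $\Gamma_v$, and bounding otherwise.
\end{lemma}

\begin{proof}
Choose $g\in G$ such that the frame $\rho(g)$ is based at a point $p\in H$ and has its last vector normal to $H$. By Lemma \ref{translation:lemma}, the frames $\rho(ug)$ with $u\in U_v$ give a translation-invariant frame field on $T$, completed by the unit normal. By Proposition \ref{M:prop}, an element of $\pi_1(T)=\Gamma_v$ has the form $\gamma=1+vw$. It is represented by the image in $T$ of the path $\rho(1+tvw)p$, with $0\leq t\leq1$. Along this loop the frame field lifts to the path
\[
t\longmapsto \Gamma^\chi(1+tvw)g
\]
in $\Gamma^\chi\backslash G$. The lift closes up exactly when $\gamma\in\Gamma^\chi$, that is, when $\chi(\gamma)=1$. So the monodromy of the induced spin structure is the restriction of $\chi$ to $\Gamma_v$.
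\end{proof}

Taking $\chi$ to be trivial proves Theorem \ref{main:thm}(1). \qed

\section{The bounding case} \label{bounding}
We keep the same manifold $M$. By Lemma \ref{sign:lemma}, we need one character of $\Gamma$ that is non-trivial on $\Gamma_v$ for every primitive null vector $v$.

\subsection{Characters from graphs}
Since $(1+4a)(1+4b)=1+4(a+b+4ab)$, the map $1+4a\mapsto a$ induces a homomorphism from $\Gamma$ to the additive group $C_\Z/2C_\Z$. For $i<j$ let $a_{ij}$ be the coefficient of $e_ie_j$ in $a$. Every simple graph with vertices $0,\ldots,n$ therefore defines a character
\[
\chi(1+4a)=\prod_{\text{edges }ij}(-1)^{a_{ij}} .
\]
Let $A$ be the adjacency matrix of the graph.

\begin{lemma} \label{eigenvector:lemma}
If $v$ is a primitive null vector and $\chi$ is trivial on $\Gamma_v$, then $Av\equiv\lambda v \pmod 2$ for some integer $\lambda$.
\end{lemma}

\begin{proof}
For every integer vector $w\in v^\perp$, the element $1+4vw$ lies in $\Gamma_v$, and \eqref{vw:eq} gives $\chi(1+4vw)=(-1)^{w^tAv}$. So $w^tAv$ is even. Choose $k$ with $v_k$ odd, and take $w=\langle v,e_k\rangle e_j-\langle v,e_j\rangle e_k$. We get $(Av)_j\equiv (Av)_k\,v_j \pmod 2$ for every $j$, so $\lambda=(Av)_k$ works.
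\end{proof}

\subsection{The proof of Theorem \ref{main:thm}(2)}
Suppose first that $n\geq3$, and write $n+1=4m+r$ with $m\geq1$ and $0\leq r\leq3$. Take the graph that consists of the $m$ disjoint paths
\[
(0,1,2,3),\quad (4,5,6,7),\quad\ldots,\quad(4m-4,\ldots,4m-1)
\]
and $r$ isolated vertices. Assume that $\chi$ is trivial on $\Gamma_v$ for some primitive null vector $v$, so that $(\lambda I-A)v\equiv0\pmod 2$ for some integer $\lambda$. The matrix $\lambda I-A$ is block diagonal, and the block of each path has determinant
\[
\det\begin{pmatrix}
\lambda&-1&0&0\\ -1&\lambda&-1&0\\ 0&-1&\lambda&-1\\ 0&0&-1&\lambda
\end{pmatrix}
=\lambda^4-3\lambda^2+1,
\]
which is odd. Hence $v_0,\ldots,v_{4m-1}$ are all even. As $v$ is primitive, exactly one, two or three of the remaining $r$ coordinates are odd. Then $\langle v,v\rangle$ is congruent to $1$, $2$ or $3$ modulo $4$, which contradicts $\langle v,v\rangle=0$.

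For $n=2$, take the path $(1,0,2)$. A primitive solution of $v_0^2=v_1^2+v_2^2$ is congruent to $(1,1,0)$ or $(1,0,1)$ modulo $2$. In both cases $Av=(v_1+v_2,v_0,v_0)\equiv(1,1,1)$ is not a multiple of $v$ modulo $2$.

So for every $n\geq 2$ the character $\chi$ is non-trivial on every cusp group, and $\sigma_\chi$ is bounding on every cusp cross-section by Lemma \ref{sign:lemma}. \qed

\section{Final remarks and a question}
Theorem \ref{main:thm}(2) answers \cite[Question 1]{MR} affirmatively. As Martelli and Reid observe, this is equivalent to their Question 2 on Dehn fillings. Indeed, after truncating the cusps of $M$ we can extend $\sigma_\chi$ over a copy of $D^2\times(S^1)^{n-2}$ attached to each boundary torus. So $M$ has a closed spin Dehn filling for every $n\geq2$.

The proof is unchanged if the level $4$ is replaced by $4d$ for a positive integer $d$, with $\chi(1+4da)$ given by the same product. This yields examples of arbitrarily large volume in each dimension, all of them commensurable. The argument of \S\ref{bounding} depends on the arithmetic of the quadratic form at the prime $2$, and does not settle the following.

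\medskip
\noindent\textbf{Question.} \emph{Does every cusped finite-volume hyperbolic manifold have a finite cover with torus cusp cross-sections and a spin structure that is bounding on all of them?}

\end{document}
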